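\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\renewcommand{\H}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bf An Area Estimate for Loewner Equations\\ Driven by Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Rohde that the Loewner hulls of a
symmetric $\alpha$-stable process are generated by a right-continuous trace with left
limits, have dimension $1$, and bound H\"older domains. All three statements follow
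from the local integrability of $(\Im g_t)^{-a}$ for $a<1$. The proof yields every
H\"older exponent below $1/2$, locally uniformly in time.
\end{abstract}

\section{Introduction and Results}

Let $W$ be a real function with $W_0=0$ that is right-continuous with left limits
(RCLL). The Loewner equation
\begin{equation}\label{LE}
\partial_t g_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z,
\end{equation}
defines growing hulls $K_t\subset\overline\H$ and conformal maps $g_t$ from
$H_t=\H\setminus K_t$ onto the upper halfplane $\H$. We write $f_t=g_t^{-1}$. For
Brownian $W$ this is SLE, whose trace was constructed by Rohde and Schramm \cite{RS}
for $\kappa\ne8$. Jumps of $W$ make the hulls branch. When the jumps are dense, the
existence of a trace requires control of the boundary behavior of $f_t$ at all times
simultaneously.

Chen and Rohde \cite{CR} settled this for $W_t=S_{\kappa t}$ and for
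$W_t=\widehat S_{\kappa t}$, where $\kappa>0$, $S$ is the symmetric $\alpha$-stable
process, $0<\alpha<2$, and $\widehat S$ is $S$ without its jumps of size greater
than $1$. We prove their theorem, for the same drivers, in the following stronger form.
Almost surely, the maps $f_t$ extend continuously to $\overline\H$, and for every
$\theta<1/2$ they satisfy
$$
|f_t(w)-f_s(w')|\le C\bigl(|w-w'|+|t-s|^{1/2}\bigr)^\theta
$$
on bounded subsets of $[0,\infty)\times\overline\H$ (Theorem \ref{holder}). For all
$t>0$ the hull $K_t$ has Hausdorff and box counting dimension $1$
(Theorem \ref{dimension}). Finally, $\gamma(t)=f_t(W_t)$ is RCLL and
$K_t=\overline{\gamma[0,t]}$ for all $t$ (Theorem \ref{trace}). The H\"older exponent
in \cite{CR} is close to $1/6$ for $\widehat S_{\kappa t}$ with small $\kappa$, and is
unspecified otherwise. The value $1/2$ is predicted there. We do not treat the endpoint
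$\theta=1/2$.

\medskip
The proof rests on one estimate. With the convention $\Im g_T=0$ on $K_T$, we show
in Section 4 that for bounded $B\subset\H$,
\begin{equation}\label{intro}
\int_B(\Im g_T(z))^{-a}\,dA(z)<\infty\qquad\text{a.s., for every }0<a<1,
\end{equation}
where $dA$ is area measure. This takes one application of It\^o's formula and one change
of variables. The rest is deterministic. The integrand increases with time, so
\eqref{intro} controls all $t\le T$ at once. It is infinite on $K_T$, so the hulls have
zero area. In the variable $w=g_t(z)$ the integral becomes
$\int|f_t'(w)|^2(\Im w)^{-a}\,dA(w)$, and the sub-mean value inequality then gives both
H\"older continuity and the dimension.

\medskip
The route in \cite{CR} is different. It begins with time-changed derivative estimates for
small $\kappa$, obtains H\"older continuity on a dyadic grid, reaches general drivers by
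scaling and composition, and computes the dimension from Whitney decompositions. To pass
from one time to all times it uses the theorem of Guan and Winkel \cite{GW} that the
hulls have empty interior, and Warschawski's theorem on moduli of continuity. We need
none of these steps. Guan \cite{G} studied the trace for Brownian motion plus a stable
process by adapting \cite{RS}. Peltola and Schreuder \cite{PS} treat general L\'evy
drivers by estimating the forward flow on a grid, following \cite{MSY,Y}. Their trace
theorem assumes a regularity condition on the L\'evy measure when the diffusivity is
below $8$, and they suggest that it may be avoidable below $4$. For diffusivity zero,
Remark \ref{general} confirms this.

Several ingredients are borrowed. Our supermartingale is a variant of those in
\cite[Section 3]{RS} and \cite[Theorem 4.4]{CR}. Second moments of the derivative are
known to be especially tractable for L\'evy drivers \cite{DNNZ}. That the forward flow
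gives bounds uniform in time is the point of view of \cite{Y}. Lemma \ref{osc} is a
classical Hardy--Littlewood argument, and the link between H\"older domains and area
integrals like \eqref{intro} appears in Smith and Stegenga \cite{SS}. The identification
of $K_t$ in Section 7 follows \cite{CR}. What appears to be new is the time-integrated
bound of Theorem \ref{derivative} and its use through \eqref{intro}.

\section{Symmetric stable processes}

Throughout, $W$ is a symmetric L\'evy process with $W_0=0$ and no Gaussian part, whose
L\'evy measure satisfies
$$
\nu(dh)\le c\,|h|^{-1-\alpha}\,dh\qquad\text{for some }c>0\text{ and }0<\alpha<2.
$$
This covers $S_{\kappa t}$ and $\widehat S_{\kappa t}$ for every $\kappa>0$. We use two
standard facts (see \cite[Chapters I and II]{B}). First, for fixed $t$ the reversed
process $(W_t-W_{(t-s)-})_{0\le s\le t}$, with $W_{0-}=0$, has the law of
$(W_s)_{0\le s\le t}$. Second, deleting the jumps larger than $L$ gives a process of the
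same kind whose L\'evy measure is supported in $[-L,L]$. Almost surely it agrees with $W$
on $[0,T]$ for all large $L$.

When $\nu$ has bounded support, the generator of $W$ acts on smooth functions on $\H$ by
$$
\LL u(z)=\int\Bigl(\frac{u(z+h)+u(z-h)}2-u(z)\Bigr)\,\nu(dh).
$$

\begin{lemma}\label{generator}
Let $\nu$ have bounded support, let $0<\eps<\min(2-\alpha,1/2)$, and put $p=2-\eps$.
There is $\lambda>0$ such that
$$
\LL|z|^p+|z|^{2\eps}\le2\eps|z|^{-\eps}+\lambda|z|^p,\qquad z\in\H.
$$
\end{lemma}

\begin{proof}
Since $s\mapsto s^{p/2}$ is concave and subadditive,
$$
\tfrac12\bigl(|z+h|^p+|z-h|^p\bigr)\le(|z|^2+h^2)^{p/2}\le|z|^p+|h|^p .
$$
Hence $\LL|z|^p\le m:=\int|h|^p\,\nu(dh)$, which is finite because $p>\alpha$. Now
$m+r^{2\eps}\le2\eps r^{-\eps}$ for $r$ below some $r_0>0$, and $(m+r^{2\eps})/r^p$ is
bounded for $r\ge r_0$.
\end{proof}

\begin{remark}\label{general}
Nothing else about $W$ will be used, and our three theorems hold for every L\'evy process
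without Gaussian part. Indeed, the two standard facts remain true. If $\nu$ has bounded
support and $b=\E W_1$, then for $z=x+iy$ and $0<\eps<1/2$,
$$
|z|^\eps\LL|z|^p=bpx+\int\bigl(|z|^\eps|z+h|^p-|z|^2-pxh\bigr)\,\nu(dh).
$$
By concavity the integrand is at most $h^2$, and it tends to $0$ as $z\to0$. So the left
side is at most $C(1+|z|)$, and by Fatou's lemma it is at most $\eps$ near $0$. The
inequality of Lemma \ref{generator} follows.
\end{remark}

\section{The Loewner equation}

We recall the basic properties of \eqref{LE} for an RCLL driver; see
\cite[Section 3.1]{CR} or \cite{PS2}. For $z\in\overline\H$, let $T_z$ be the supremum of
the times $t$ such that the solution exists on $[0,t]$ with
$\inf_{s\le t}|g_s(z)-W_s|>0$. We set $T_0=0$, and $T_z>0$ for $z\ne0$. The hull
$K_t=\{z\in\overline\H:T_z\le t\}$ is compact and meets $\H$ when $t>0$. The map $g_t$ is
continuous on $\overline\H\setminus K_t$ and conformal from $H_t$ onto $\H$. If
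$0<T_z=\tau<\infty$, then
\begin{equation}\label{death}
\inf_{s<\tau}|g_s(z)-W_s|=0\qquad\text{or}\qquad\lim_{s\uparrow\tau}g_s(z)=W_\tau,
\end{equation}
because otherwise the solution continues beyond $\tau$.

For $z\in\H$ put $y_t(z)=\Im g_t(z)$ if $t<T_z$, and $y_t(z)=0$ otherwise. Before $T_z$,
\begin{equation}\label{height}
\partial_t\log y_t(z)=-2\,|g_t(z)-W_t|^{-2}.
\end{equation}
Thus $y_t(z)$ is nonincreasing in $t$. If $T_z<\infty$, then $y_t(z)\to0$ as
$t\uparrow T_z$, by \eqref{death}. Also, up to time $T$ the point $g_t(z)$ has speed at
most $2$ whenever its modulus exceeds $1+\sup_{[0,T]}|W|$. Therefore
\begin{equation}\label{bounded}
\bigl||g_t(z)|-|z|\bigr|\le N_T:=1+2T+\sup_{[0,T]}|W|
\qquad\text{for }t\le T,\ t<T_z.
\end{equation}

The backward flow started at $w\in\H$ is the solution of
\begin{equation}\label{backward}
Z_t(w)=w+W_t-\int_0^t\frac{2\,ds}{Z_s(w)}.
\end{equation}
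Its imaginary part increases, so it exists and is unique for all time. For fixed $t$ and
$z=f_t(w+W_t)$, the function $s\mapsto g_{t-s}(z)-W_{(t-s)-}$ solves \eqref{backward} on
$[0,t]$ with the reversed driver, and it ends at $z$. Hence, as random maps on $\H$,
\begin{equation}\label{reversal}
f_t(\,\cdot+W_t)\ \text{ has the same law as }\ Z_t(\cdot)\qquad\text{for each fixed }t.
\end{equation}

For $x\in\R$ we write $B(x,r)$ for the half-disc $\{w\in\H:|w-x|<r\}$.

\section{Derivative and area estimates}

This section contains the probabilistic part of the proof.

\begin{thm}\label{derivative}
Let $\nu$, $\eps$ and $\lambda$ be as in Lemma \ref{generator}. For every $w\in\H$,
$$
\int_0^\infty e^{-\lambda t}\,\E|f_t'(w+W_t)|^2\,dt\le|w|^{2-\eps}(\Im w)^{-2\eps}.
$$
\end{thm}

\begin{proof}
Write $Z_t=Z_t(w)$, $Y_t=\Im Z_t$ and $D_t=|Z_t'(w)|$. By \eqref{backward}, the processes
$D$ and $Y$ are absolutely continuous, with
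\begin{equation}\label{DY}
\partial_t\log D_t=2\Re Z_t^{-2},\qquad\partial_t\log Y_t=2|Z_t|^{-2}.
\end{equation}
Let $u(z)=|z|^p$ with $p=2-\eps$, and set
$$
M_t=e^{-\lambda t}D_t^2\,Y_t^{-2\eps}\,u(Z_t).
$$
The drift $-2/Z_t$ of $Z_t$ contributes $-2p\Re Z_t^{-2}$ to the logarithmic derivative
of $u(Z_t)$. So by It\^o's formula, $M_t=M_0+L_t+\int_0^tb_s\,ds$, where $L$ is a local
martingale starting at $0$ and
$$
b_t=e^{-\lambda t}D_t^2\,Y_t^{-2\eps}
\Bigl[\bigl((4-2p)\Re Z_t^{-2}-4\eps|Z_t|^{-2}-\lambda\bigr)|Z_t|^p+\LL u(Z_t)\Bigr].
$$
Since $4-2p=2\eps$, the bracket is at most
$-2\eps|Z_t|^{-\eps}-\lambda|Z_t|^p+\LL u(Z_t)$. By Lemma \ref{generator} this is at most
$-|Z_t|^{2\eps}\le-Y_t^{2\eps}$. Thus $b_t\le-e^{-\lambda t}D_t^2$, and
$$
0\le\int_0^te^{-\lambda s}D_s^2\,ds\le M_0+L_t .
$$
A nonnegative local martingale is a supermartingale, so
$\E\int_0^\infty e^{-\lambda s}D_s^2\,ds\le M_0$. By \eqref{reversal} this is the claim.
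\end{proof}

We now drop the restriction on the support of $\nu$.

\begin{thm}\label{area}
Almost surely, for all $T,R>0$ and $0<a<1$,
\begin{equation}\label{A}
\int_{B(0,R)}y_T(z)^{-a}\,dA(z)<\infty .
\end{equation}
\end{thm}

\begin{proof}
By monotonicity it is enough to treat fixed $T$ and $a$. Since $y_T$ depends only on
$W|_{[0,T]}$, we may delete the large jumps and assume that $\nu$ has bounded support.
Since $N_T<\infty$, it suffices to prove \eqref{A} a.s.\ on the event $\{N_T\le R\}$, for
each integer $R$. By \eqref{height},
$$
y_T(z)^{-a}=(\Im z)^{-a}+2a\int_0^T\1_{\{z\in H_t\}}\,
\frac{y_t(z)^{-a}}{|g_t(z)-W_t|^2}\,dt .
$$
This also holds for $z\in K_T\cap\H$, where both sides are infinite. Integrate over
$B(0,R)$. The first term on the right has a finite integral. In the second, substitute
$w=g_t(z)-W_t$ for each $t$. On $\{N_T\le R\}$ we have $|w|<3R$ by \eqref{bounded}, so the
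integral of the second term is at most
$$
J=2a\int_0^T\!\!\int_{B(0,3R)}|f_t'(w+W_t)|^2\,|w|^{-2}(\Im w)^{-a}\,dA(w)\,dt .
$$
Take $\eps$ as in Lemma \ref{generator} with $a+3\eps<1$. By Tonelli's theorem,
Theorem \ref{derivative} and $|w|\ge\Im w$,
\[
\E J\le2a\,e^{\lambda T}\int_{B(0,3R)}(\Im w)^{-a-3\eps}\,dA(w)<\infty.\qedhere
\]
\end{proof}

\begin{remark}
Although we do not need it, the estimate \cite[Theorem 4.4]{CR} comes from the same
computation. If $\sigma=\int h^2\nu(dh)<\infty$, then $\LL|z|^2=\sigma$, so
$D_t^2|Z_t|^2Y_t^{-\sigma/2}$ is a local martingale. Stop it at the time $\tau$ when $Y$
reaches $e^vY_0$, and use $|Z_\tau|\ge Y_\tau$ and H\"older's inequality. For
$0<\beta\le2$ this gives
$\E[D_\tau^\beta;\tau<\infty]\le e^{-\beta(1-\sigma/4)v}(|w|/\Im w)^\beta$. For
$\widehat S_{\kappa t}$, the constant $\sigma$ is proportional to $\kappa$.
\end{remark}

\section{H\"older continuity}

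The proofs of the three remaining theorems are deterministic. They apply to every RCLL
driver for which \eqref{A} holds for all $T$, $R$ and $a$, and we fix such a driver.

\begin{thm}\label{holder}
Almost surely, every $f_t$ extends continuously to $\overline\H$, and for all $T,R>0$ and
$0<\theta<1/2$ there is $C<\infty$ such that
$$
|f_t(w)-f_s(w')|\le C\bigl(|w-w'|+|t-s|^{1/2}\bigr)^\theta
$$
for $s,t\in[0,T]$ and $w,w'\in\overline{B(0,R)}$. In particular, all the $H_t$ are
H\"older domains.
\end{thm}

For $0<\theta<1/2$, define a measure on $\H$ by
$d\mu_t=|f_t'(w)|^2(\Im w)^{-2\theta}\,dA(w)$. Changing variables, and using
\eqref{bounded} and $y_t\ge y_T$, we get for all $t\le T$
\begin{equation}\label{uniform}
\mu_t(B(0,R))=\int_{f_t(B(0,R))}y_t^{-2\theta}\,dA
\le\int_{B(0,R+N_T)}y_T^{-2\theta}\,dA<\infty .
\end{equation}

\begin{lemma}\label{osc}
There is $C_\theta$, depending only on $\theta$, such that for $x\in\R$, $r>0$ and
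$w,w'\in B(x,r)$,
$$
|f_t(w)-f_t(w')|\le C_\theta\,\mu_t(B(x,5r))^{1/2}\,|w-w'|^\theta .
$$
\end{lemma}

\begin{proof}
Let $\zeta\in B(x,3r)$ and $v=\Im\zeta$. The disc $\Delta$ of radius $v/2$ about $\zeta$
lies in $B(x,5r)$ and below height $3v/2$. As $|f_t'|^2$ is subharmonic,
\begin{equation}\label{pointwise}
|f_t'(\zeta)|^2\le\frac4{\pi v^2}\int_\Delta|f_t'|^2\,dA
\le2\,v^{2\theta-2}\,\mu_t(B(x,5r)).
\end{equation}
Put $d=|w-w'|<2r$. The polygonal path through $w$, $w+id$, $w'+id$, $w'$ lies in
$B(x,3r)$, and the integral of $(\Im\zeta)^{\theta-1}|d\zeta|$ along it is at most
$(2/\theta+1)d^\theta$. Integrating $|f_t'|$ along this path proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Lemma \ref{osc} and \eqref{uniform} show that the maps $f_t$, $t\le T$, are uniformly
$\theta$-H\"older on each bounded subset of $\H$. This gives the extension and the case
$s=t$. Now let $s<t\le T$, $\delta=\sqrt{t-s}$ and $z=f_t(w+i\delta)$. Up to time $t$ the
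trajectory of $z$ has height at least $\delta$, and hence speed at most $2/\delta$. So
$w''=g_s(z)$ satisfies $|w''-w|\le3\delta$. Since $f_s(w'')=z=f_t(w+i\delta)$,
\[
|f_t(w)-f_s(w)|\le|f_t(w)-f_t(w+i\delta)|+|f_s(w'')-f_s(w)|\le C\delta^\theta.
\]
The triangle inequality completes the proof.
\end{proof}

\begin{remark}
Theorem 5.2 of \cite{CR}, which concerns the backward maps $Z_t$ for all $t\le T$, also
follows. Let $w$ range over a bounded set, and put $y=\Im w$. By \eqref{reversal},
\eqref{uniform} and \eqref{pointwise}, a.s.\ $D_T\le Cy^{\theta-1}$. By \eqref{DY} we
have $D_t\le Y_t/y$, the product $D_tY_t$ is nondecreasing, and $Y_T^2\le y^2+4T$. Hence
$D_t^2\le D_TY_T/y\le Cy^{\theta-2}$ for $t\le T$. Integrating as in Lemma \ref{osc}, we
obtain every exponent below $1/4$ (in place of $1/6$), with no restriction on $\kappa$.
\end{remark}

\section{Hausdorff dimension}

\begin{thm}\label{dimension}
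Almost surely, for all $t>0$, the hull $K_t$ has Hausdorff and box counting
dimension $1$.
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{boundary}
f_t(\R)=K_t\cup\R .
\end{equation}
By \eqref{A}, $K_t$ has zero area, so $H_t$ is dense in $\overline\H$. By \eqref{bounded},
the continuous map $f_t:\overline\H\to\overline\H$ is proper. Its image is therefore
closed, and so it is all of $\overline\H$. If $x\in\R$ and $f_t(x)\in H_t$, then
$g_t(f_t(x))=x$ by continuity, which contradicts $g_t(H_t)=\H$. Since $f_t(\H)=H_t$, this
proves \eqref{boundary}.

In particular $K_t\cup\R$ is connected. As it meets $\H$, the projection of $K_t$ to the
imaginary axis contains an interval, and $\dim_HK_t\ge1$.

For the upper bound, \eqref{boundary} and \eqref{bounded} give $K_t\subset f_t([-R,R])$
for some $R$. Let $0<r<1$, and for integers $|j|\le R/r$ let $d_j$ be the diameter of
$f_t([jr-r,jr+r])$. These sets cover $K_t$. The half-discs $B(jr,5r)$ lie in $B(0,R+5)$
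and cover no point more than $10$ times. So by Lemma \ref{osc} and \eqref{uniform},
$$
\sum_jd_j^2\le Cr^{2\theta}\sum_j\mu_t(B(jr,5r))\le Cr^{2\theta},
$$
with constants independent of $r$. A plane set of diameter $d$ can be covered by
$(1+d/r)^2$ or fewer squares of side $r$. The number of such squares needed for $K_t$ is
therefore at most
$$
\sum_j\bigl(2+2d_j^2/r^2\bigr)\le C\bigl(r^{-1}+r^{2\theta-2}\bigr)\le Cr^{2\theta-2}.
$$
Thus the upper box counting dimension is at most $2-2\theta$. Let $\theta\uparrow1/2$.
\end{proof}

\section{Trace continuity}

\begin{thm}\label{trace}
Almost surely, the limit
$$
\gamma(t)=\lim_{w\to W_t,\ w\in\H}g_t^{-1}(w)
$$
exists for all $t\ge0$, the function $\gamma$ is RCLL, and $K_t=\overline{\gamma[0,t]}$
for all $t\ge0$.
\end{thm}

\begin{proof}
By Theorem \ref{holder}, the limit exists and equals $f_t(W_t)$, and the map
$(t,w)\mapsto f_t(w)$ is continuous on $[0,\infty)\times\overline\H$. Since $W$ is RCLL,
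so is $\gamma$.

If $\gamma(t)\notin K_t$, then $g_t$ is continuous at $\gamma(t)$, and
$g_t(\gamma(t))=\lim_{v\downarrow0}g_t(f_t(W_t+iv))=W_t$. This contradicts
$T_{\gamma(t)}>t$. Hence $\gamma(t)\in K_t$ for all $t$. The hulls are closed and
increasing, so $\overline{\gamma[0,t]}\subset K_t$.

Conversely, let $z\in K_t$ and $\tau=T_z\le t$. If $\tau=0$, then $z=0=\gamma(0)$.
Otherwise $z=f_s(g_s(z))$ for all $s<\tau$; for real $z$ this follows by continuity
from $\H$. The points $g_s(z)$ stay bounded by \eqref{bounded}, so Theorem \ref{holder}
gives
$$
|z-\gamma(s)|\le C\,|g_s(z)-W_s|^\theta,\qquad s<\tau .
$$
In the first case of \eqref{death} it follows that $z\in\overline{\gamma[0,\tau)}$. In the
second case, $z=\lim_{s\uparrow\tau}f_s(g_s(z))=f_\tau(W_\tau)=\gamma(\tau)$.
\end{proof}

\end{document}
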